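# End spaces of graphs, monotone normality and Eberlein compacta

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterise the end spaces of infinite graphs by four classical topological properties, none of which refers to a tree or a nested family. A space is an end space if and only if it is strongly zero-dimensional, is partition complete, has a monotonically normal compactification, and has an Eberlein compactification. In particular, the compact end spaces are exactly the totally disconnected, monotonically normal Eberlein compacta. We then solve the subspace and product problems for end spaces. A subspace of an end space is an end space if and only if its complement is a countable union of locally closed sets. A product of two non-discrete end spaces is an end space if and only if both are metrizable.

## 1. Introduction

An *end space* is a space homeomorphic to the space of ends of some graph. In 1992 Diestel [5, Problem 5.1] asked which topological spaces are end spaces.

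### Previous results

Kurkofka and Pitz [11] proved that the end spaces are the ray spaces of special order trees. Pitz [13] then gave the first topological answer: a Hausdorff space is an end space if and only if it has a clopen subbase that is nested, noetherian, σ-disjoint and hereditarily complete.

Aurichi, Boska, Giacopello and Magalhães Júnior [2] kept such a subbase and proposed replacing hereditary completeness by a winning strategy in a game (see Section 9). Duzi, Fernandes and Magalhães Júnior [6] characterised end spaces by a strategy in a transfinite game whose associated tree is special.

Each of these descriptions assumes a tree: a nested noetherian family, ordered by reverse inclusion, already is one. Classical topological properties were known to be necessary. End spaces are hereditarily ultraparacompact [10] and monotonically normal [13], and compact end spaces are Eberlein compact [13]. Among metrizable spaces, the end spaces are the completely ultrametrizable ones [10, 13]. To my knowledge, no list of such properties was known to characterise end spaces in general, or even compact end spaces.

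Two further problems were posed in [2].

* *Which subspaces of an end space are end spaces?* Partial answers cover open subspaces [10], closed subspaces [13], $G_\delta$ subspaces [2], and scattered subspaces and those of size less than $2^{\aleph_0}$ [6].
* *Which products of end spaces are end spaces?* A product that is not an end space is given in [2], and further obstructions in [6].

### New results

All spaces are Tychonoff. Definitions are recalled in Section 2.

**Theorem A.** *A space $X$ is an end space if and only if*

1. *$X$ is strongly zero-dimensional,*
2. *$X$ has a monotonically normal compactification,*
3. *$X$ has an Eberlein compactification, and*
4. *$X$ is partition complete.*

*It embeds in an end space if and only if it satisfies 1–3. In both statements, condition 3 may be weakened to "$X$ embeds in some $c_0(\Gamma)$ with the pointwise topology".*

The two compactifications need not be related. None of the four conditions can be omitted, and condition 2 cannot be weakened to monotone normality of $X$ (Section 9).

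**Corollary B.** *A compact space is an end space if and only if it is a totally disconnected, monotonically normal Eberlein compactum. Consequently, every totally disconnected continuous image of a compact end space is an end space.*

**Theorem C.** *For a subspace $Y$ of an end space $X$, the following are equivalent:*

1. *$Y$ is an end space;*
2. *$Y$ is partition complete;*
3. *$X\setminus Y$ is a countable union of locally closed subsets of $X$.*

**Theorem D.** *Let $X_i$ $(i\in I)$ be spaces with at least two points. Then $\prod_{i\in I}X_i$ is an end space if and only if every $X_i$ is an end space and one of the following holds:*

1. *$I$ is countable and every $X_i$ is metrizable;*
2. *$I$ is finite and at most one $X_i$ is non-discrete.*

The main work is the sufficiency in Theorem A. Section 3 turns a monotonically normal compactification into a strategy in a game of length $\omega$. Sections 4 and 5 turn this strategy into a tree, and the coordinates of $c_0(\Gamma)$ force the tree to be special. This also gives a game characterisation that needs no nested subbase (Theorem E).

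The moves of our game, and the idea of iterating a strategy to build a tree, come from [2]. Our winning condition is different, and we use no result of [2] or [6]. We also do not use Rudin's structure theorem for monotonically normal compacta [14].

## 2. Preliminaries

We ignore the empty space. A *partition* of a subset of $X$ always means a partition into nonempty clopen subsets of $X$. A set is *locally closed* if it is a difference of two open sets.

A space is *strongly zero-dimensional* if disjoint zero-sets are separated by a clopen set. It is *ultraparacompact* if every open cover is refined by a partition. This is equivalent to being paracompact and strongly zero-dimensional.

A space is *monotonically normal* if to each open set $V$ and each $x\in V$ one can assign an open set $H(x,V)$, with $x\in H(x,V)\subseteq V$, so that
$$H(x,V)\cap H(y,W)\ne\emptyset\quad\Longrightarrow\quad x\in W\ \text{ or }\ y\in V. \tag{MN}$$
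Monotone normality is hereditary and implies normality.

The space $c_0(\Gamma)\subseteq\mathbb R^\Gamma$ consists of those $x$ for which $\{\gamma:|x(\gamma)|\ge\varepsilon\}$ is finite for every $\varepsilon>0$. It carries the product topology. The *support* $\operatorname{supp}x=\{\gamma:x(\gamma)\neq0\}$ of each of its points is countable. An *Eberlein compactum* is a space homeomorphic to a weakly compact subset of a Banach space. Equivalently, it is a compact space that embeds in some $c_0(\Gamma)$ [1].

### Trees

A *tree* is a partial order with a least element in which the predecessors of each node are well-ordered. It is *special* if it is a countable union of antichains. A *path* is a nonempty down-closed chain, and a *ray* is a path without a greatest element. A *top* of a ray $r$ is a node whose set of strict predecessors is $r$.

The paths and the rays form subspaces $\mathcal P(T)\supseteq\mathcal R(T)$ of $2^T$, and $\mathcal P(T)$ is compact. Put $[t]=\{r\in\mathcal R(T):t\in r\}$. A local base at a ray $r$ is given by the sets $[t]\setminus\bigcup_{s\in S}[s]$, where $t\in r$ and $S$ is a finite set of tops of $r$ [13].

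We use the following results.

* **(F1)** The end spaces are exactly the spaces homeomorphic to $\mathcal R(T)$ for a special tree $T$. They are Fréchet–Urysohn. [11]
* **(F2)** Every subspace of an end space is ultraparacompact. [10]
* **(F3)** Every space $\mathcal R(T)$ is monotonically normal. The metrizable end spaces are exactly the completely ultrametrizable spaces. [13]
* **(F4)** A monotonically normal space is paracompact unless it contains a closed copy of a stationary subset of a regular uncountable cardinal. [3]

**Lemma 2.1.** *A strongly zero-dimensional, monotonically normal subspace of $c_0(\Gamma)$ is ultraparacompact.*

*Proof.* By (F4), it suffices to rule out a continuous injection $e:S\to c_0(\Gamma)$, where $S$ is stationary in a regular uncountable cardinal.

Every continuous real function on $S$ is eventually constant. The eventual values of the coordinates of $e$ form a point of $c_0(\Gamma)$, since any countably many of them are attained simultaneously. After a translation, we may assume that they are all $0$.

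For stationarily many $\alpha\in S$, we have $e(\alpha)\ne0$ and $\alpha$ is a limit point of $S$. For these $\alpha$, choose $\gamma_\alpha\in\operatorname{supp}e(\alpha)$. By continuity there is $\beta_\alpha\in S\cap\alpha$ with $\gamma_\alpha\in\operatorname{supp}e(\beta_\alpha)$. By Fodor's lemma and the countability of supports, $\gamma_\alpha$ is constant on a stationary set. That coordinate is not eventually $0$, a contradiction. ∎

### Partition completeness

A *rank function* on $X$ is a map $\rho$ into a well-ordered set such that every set $\{\rho\le\xi\}$ is open. The space $X$ is *partition complete* if it has rank functions $\rho_0,\rho_1,\dots$ such that every filter containing a fibre of each $\rho_k$ has a cluster point in $X$.

This is the notion studied by Michael [12] and by Telgársky and Wicke [15]. It is usually phrased using complete sequences of exhaustive covers. The fibres of a rank function form an exhaustive cover, and every exhaustive cover is refined by one of this form. Compact spaces and scattered spaces are partition complete. A metrizable space is partition complete if and only if it is completely metrizable [12].

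Given rank functions $\rho_k$, write $\pi_n=(\rho_0,\dots,\rho_n)$ and order its values lexicographically. Then $\pi_n$ is a rank function, since $\pi_n\le\pi_n(x)$ on the neighbourhood $\bigcap_{k\le n}\{\rho_k\le\rho_k(x)\}$ of $x$.

**Lemma 2.2.** *Let $\rho$ be a rank function on an ultraparacompact space. Every clopen set $U$ has a partition on each member of which $\rho$ attains a maximum.*

*Proof.* We may assume that $\rho$ is ordinal-valued. We induct on an ordinal $\xi$ such that $\rho<\xi$ on $U$. Partition $U$ so that each member $P$ lies in $\{\rho\le\eta\}$ for some $\eta<\xi$. If $\rho$ takes the value $\eta$ on $P$, keep $P$. Otherwise $\rho<\eta$ on $P$, and the induction hypothesis partitions $P$ further. ∎

**Lemma 2.3.** *If $X$ is partition complete, $Y\subseteq X$, and $X\setminus Y$ is a countable union of locally closed sets, then $Y$ is partition complete.*

*Proof.* Let $(\rho_k)$ witness the completeness of $X$. Write $X\setminus Y=\bigcup_k(G_k\setminus G_k')$ with $G_k'\subseteq G_k$ open.

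Fix $k$, and enumerate as $(N_\xi)_{\xi<\theta}$ the open sets whose closures lie in $G_k'$. For $y\in Y\cap G_k'$, let $\tau_k(y)$ be the least $\xi$ with $y\in N_\xi$. On the rest of $Y$, which is $Y\setminus G_k$, put $\tau_k=\theta$. Then $\tau_k$ is a rank function on $Y$, and the closure in $X$ of each of its fibres misses $G_k\setminus G_k'$.

A filter on $Y$ containing a fibre of each $\rho_k|_Y$ and of each $\tau_k$ has a cluster point in $X$. This point lies in no $G_k\setminus G_k'$, so it lies in $Y$. ∎

### The convergence game

In round $n=0,1,\dots$, Player I plays a nonempty clopen set $U_n\subseteq X$, and Player II answers with a partition $\mathcal U_n$ of $U_n$. The next set $U_{n+1}$ must be contained in a member of $\mathcal U_n$.

Put $F=\bigcap_nU_n$. The play *converges to $p$* if $p\in F$ and every neighbourhood of $p$ contains $U_n\setminus F$ for some $n$. Player II wins if the play converges to some point. A strategy for II is *tame* if, in every play following it, either the play converges or $F$ is open. In particular, winning strategies are tame.

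**Observation 2.4.** *If a play converges to $p$, then $F\setminus\{p\}$ is open.*

Indeed, let $y\in F\setminus\{p\}$, and take disjoint neighbourhoods $N$ of $p$ and $N'$ of $y$. If $U_n\setminus F\subseteq N$, then $N'\cap U_n\subseteq F\setminus\{p\}$.

## 3. From a compactification to a strategy

The idea is to represent each layer $U_m\setminus U_{m+1}$ by finitely many of its points. Player II can force these countably many points to converge coordinatewise. Monotone normality then forces the whole layers to follow them.

**Proposition 3.1.** *Let $X\subseteq c_0(\Gamma)$ be ultraparacompact and have a monotonically normal compactification. Then II has a tame strategy. If $X$ is also partition complete, then II has a winning strategy.*

*Proof.* Let $K$ be the compactification and $H$ its monotone normality operator. Bars denote closures in $K$. If $X$ is partition complete, let $(\rho_k)$ witness this. Otherwise let all $\rho_k$ be constant.

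**The strategy.** Write $P_n$ for the member of $\mathcal U_n$ that contains $U_{n+1}$. Player II will ensure that every $P\in\mathcal U_n$ satisfies:

* **(S1)** $\overline P\cap\overline{X\setminus U_n}=\emptyset$;
* **(S2)** $\pi_n$ attains a maximum on $P$.

Once $U_{m+2}$ has been played, she makes the following choices. Put
$$L_m=U_m\setminus U_{m+1},\qquad V_m=K\setminus\overline{U_{m+2}}.$$
By (S1) in round $m+1$, we have $\overline{L_m}\subseteq V_m$. By compactness there is a finite set $Q_m\subseteq\overline{L_m}$ with
$$\overline{L_m}\subseteq\bigcup_{q\in Q_m}H(q,V_m).$$
For each $q\in Q_m$ she chooses $d(m,q)\in L_m\cap H(q,V_m)$. She also chooses $e_m\in P_m$ at which $\pi_m$ attains its maximum on $P_m$. Let
$$D_m=\{e_m\}\cup\{d(m,q):q\in Q_m\}.$$
This is a nonempty finite subset of $U_m$. Her last requirement on $P\in\mathcal U_n$ is:

* **(S3)** if $|d(\gamma)|\ge2^{-n}$ for some $d\in\bigcup_{m\le n-2}D_m$, then the coordinate $\gamma$ varies by at most $2^{-n}$ on $P$.

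Condition (S3) involves only finitely many coordinates. So every point of $U_n$ has a neighbourhood satisfying (S1) and (S3), and these conditions pass to subsets. Ultraparacompactness and Lemma 2.2 therefore give a partition satisfying all three conditions.

Now fix a play following this strategy.

**Step 1.** *There is $p\in\mathbb R^\Gamma$ each of whose neighbourhoods contains all but finitely many $D_m$.*

Suppose that $\gamma$ lies in the support of a point of $\bigcup_mD_m$. By (S3), the decreasing sets $\{x(\gamma):x\in U_n\}$ have diameters tending to $0$. Let $p(\gamma)$ be the common point of their closures. For all other $\gamma$, put $p(\gamma)=0$. Since $D_m\subseteq U_m$, this point $p$ is as required.

**Step 2.** *If $y\in Z:=\bigcap_n\overline{U_n\setminus F}$, then every neighbourhood of $y$ in $K$ meets $D_m$ for infinitely many $m$.*

Choose a net $z_i\to y$ with $z_i\in L_{m_i}$ and $m_i\to\infty$. Choose $q_i\in Q_{m_i}$ with $z_i\in H(q_i,V_{m_i})$, and put $d_i=d(m_i,q_i)$. Passing to a subnet, we may assume that $d_i$ converges to some $y'\in K$. Both $y$ and $y'$ lie in $\bigcap_n\overline{U_n}$, so neither lies in any $V_m$.

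Let $N$ be an open neighbourhood of $y$. Eventually
$$z_i\in H(y,N)\cap H(q_i,V_{m_i}).$$
Since $y\notin V_{m_i}$, (MN) gives $q_i\in N$. Thus $q_i\to y$.

We also have $d_i\in H(q_i,V_{m_i})$, so the same argument with $d_i$ and $y'$ gives $q_i\to y'$. Hence $y=y'$, and $d_i\to y$. This proves Step 2.

**Step 3.** *If $p\in X$, then the play converges to $p$.*

Each $U_n$ is closed in $X$, so $p\in F$. The spaces $K$ and $\mathbb R^\Gamma$ induce the same topology on $X$, so the sets $D_m$ converge to $p$ in $K$. Step 2 now gives $Z\subseteq\{p\}$. By compactness, every neighbourhood of $p$ in $K$ contains some $\overline{U_n\setminus F}$.

**Step 4.** *The strategy is tame.*

If $F$ is not open in $X$, let $y\in X$ be a boundary point of $F$. Since each $U_n$ is a neighbourhood of $y$, we have $y\in Z$. Steps 1 and 2 give $y=p$, and Step 3 applies.

**Step 5.** *If $X$ is partition complete, the strategy is winning.*

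Fix $k$. For $m\ge k$, the value $\pi_k(e_m)$ is the maximum of $\pi_k$ on $P_m$, because the order is lexicographic. The sets $P_m$ decrease, so these values are non-increasing and hence eventually constant.

Thus the filter generated by the tails of $(e_m)$ contains a fibre of every $\rho_k$. It has a cluster point in $X$, which must be $p$ by Step 1. Step 3 applies again. ∎

## 4. The neighbourhoods of a point

**Lemma 4.1.** *Let $X\subseteq c_0(\Gamma)$ be ultraparacompact, and let $\sigma$ be a tame strategy for II. For every $p\in X$ there is a partition $\mathcal A_p$ of $X\setminus\{p\}$ such that:*

1. *every neighbourhood of $p$ contains all but finitely many members of $\mathcal A_p$;*
2. *for each $B\in\mathcal A_p$ there are $\gamma\in\Gamma$ and $n\ge1$ with $|x(\gamma)-p(\gamma)|\ge1/n$ for all $x\in B$.*

*Proof.* After a translation, we may assume that $p=0$. For $A\subseteq\Gamma$, put $A^*=A\times\{1,2,\dots\}$. For each $i=(\gamma,n)\in\Gamma^*$, choose a clopen set $B_i$ with
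$$\{x\in X:|x(\gamma)|\ge2/n\}\subseteq B_i\subseteq\{x\in X:|x(\gamma)|>1/n\}.$$
For finite $s\subseteq\Gamma^*$, put $W_s=X\setminus\bigcup_{i\in s}B_i$. These sets form a local base at $p$. For $A\subseteq\Gamma$, put
$$O_A=\bigcup_{i\in A^*}B_i=\{x\in X:A\cap\operatorname{supp}x\ne\emptyset\}.$$

We fix two kinds of witnesses in advance.

* Whenever $W_{s_0},\dots,W_{s_n}$ are successive legal moves against $\sigma$, fix a finite $s\subseteq\Gamma^*$ such that $W_s$ lies in the member of $\sigma$'s last answer that contains $p$.
* Whenever $W_{s_0}\not\subseteq W_{s_1}$, fix a point $x\in W_{s_0}\setminus W_{s_1}$.

Call $A\subseteq\Gamma$ *saturated* if, whenever all the $s_j$ are subsets of $A^*$, the corresponding witness satisfies $s\subseteq A^*$ or $\operatorname{supp}x\subseteq A$, respectively.

Each finite set of coordinates forces only countably many others into a saturated set. Hence every set $A$ has a saturated closure of size at most $|A|+\aleph_0$, and increasing unions of saturated sets are saturated. In particular, every uncountable saturated set is the union of a continuous increasing chain of saturated sets of smaller size.

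**Claim.** *If $A$ is saturated and $N$ is a neighbourhood of $p$, then $W_s\cap O_A\subseteq N$ for some finite $s\subseteq A^*$.*

First let $A$ be countable. Using the first kind of witness, Player I can play sets $U_n=W_{s_n}$ against $\sigma$, where the finite sets $s_n$ increase to $A^*$. In this play $F=X\setminus O_A$. If some $U_n$ equals $F$, we are done.

Otherwise, the second kind of witness gives points $x_n\in U_n\setminus F$ with support in $A$. These converge to $0=p$, so $p$ is a boundary point of $F$. By tameness the play converges, and by Observation 2.4 its limit is $p$. Hence $N$ contains $U_n\setminus F=W_{s_n}\cap O_A$ for some $n$.

Now let $A$ be uncountable, and suppose that the claim fails for $N$. For each finite $s\subseteq A^*$, choose $y_s\in(W_s\cap O_A)\setminus N$ and $\gamma_s\in A\cap\operatorname{supp}y_s$. There is a countable saturated $C\subseteq A$ that contains $\gamma_s$ for every finite $s\subseteq C^*$. The points $y_s$ show that the claim fails for $C$, a contradiction. This proves the Claim.

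Let $B$ be a clopen set with $p\notin B$, and apply the Claim to $N=X\setminus B$. Since $X\setminus W_s\subseteq O_A$, we obtain $B\cap O_A=B\setminus W_s$. Therefore
$$B\setminus O_A\ \text{ is clopen whenever $A$ is saturated.} \tag{4.1}$$

We now prove the following by induction on $|A|$. For saturated $A$, the set $O_A$ has a partition $\mathcal B_A$ such that each member lies in some $B_i$, and each neighbourhood of $p$ contains all but finitely many members. The case $A=\Gamma$ is the lemma.

If $A$ is countable, enumerate $A^*$ as $i_0,i_1,\dots$ and take the nonempty sets $B_{i_n}\setminus\bigcup_{m<n}B_{i_m}$. For any finite $s\subseteq A^*$, all but finitely many of them lie in $W_s\cap O_A$. So the Claim gives the required property.

If $A$ is uncountable, write it as the union of a continuous increasing chain $(A_\alpha)_{\alpha<|A|}$ of smaller saturated sets. Then $O_A$ is the disjoint union of $O_{A_0}$ and the layers
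$$E_\alpha=O_{A_{\alpha+1}}\setminus O_{A_\alpha}.$$
Partition $O_{A_0}$ by $\mathcal B_{A_0}$. Partition $E_\alpha$ by the nonempty sets $B\setminus O_{A_\alpha}$ with $B\in\mathcal B_{A_{\alpha+1}}$, which are clopen by (4.1). By the induction hypothesis, it remains only to show that each neighbourhood $N$ of $p$ contains all but finitely many layers.

Suppose instead that $E_{\alpha_j}\not\subseteq N$ for some $\alpha_0<\alpha_1<\cdots$. The set $C=\bigcup_jA_{\alpha_j}$ is saturated, so $W_s\cap O_C\subseteq N$ for some finite $s\subseteq C^*$. Choose $j$ with $s\subseteq A_{\alpha_j}^*$. Then $E_{\alpha_j}\subseteq W_s\cap O_C\subseteq N$, a contradiction. ∎

## 5. From a strategy to a special tree

**Proposition 5.1.** *Let $X\subseteq c_0(\Gamma)$ be ultraparacompact, and let $\sigma$ be a tame strategy for II. Then $X$ embeds in $\mathcal R(T)$ for a special tree $T$. If $\sigma$ is winning, the embedding can be chosen to be onto.*

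*Proof.* We construct the levels $\alpha<\omega_1$ of $T$ recursively. Each node $t$ carries a nonempty clopen set $U_t$, and the root carries $X$. The sets will decrease along chains, and incomparable nodes will carry disjoint sets. Different nodes may carry the same set.

When $t$ is created, we choose a point $d_t$. If $t$ is an immediate successor of $s$ and $|U_s|\ge2$, we choose $d_t\in U_s\setminus U_t$. In all other cases we choose $d_t\in U_t$.

We also attach the following open covers of $U_t$ to $t$:

* for each $\gamma\in\operatorname{supp}d_t$ and $k\ge1$, the cover by all open sets on which the coordinate $\gamma$ varies by at most $1/k$;
* for each chain $s_0<\dots<s_n=t$ such that $U_{s_0},\dots,U_{s_n}$ are successive legal moves against $\sigma$, the partition $\sigma(U_{s_0},\dots,U_{s_n})$.

Since $t$ has countably many predecessors, there are countably many such covers. List them as $\mathcal C(t,j)$, $j<\omega$, with repetitions allowed.

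**Successor steps.** Let $t$ have height $\lambda+n$, where $\lambda$ is zero or a limit and $n<\omega$. Choose a partition of $U_t$ that refines $\mathcal C(s,j)$ for all $j\le n$ and all $s\le t$ of height at least $\lambda$. Only finitely many covers are involved. If $|U_t|\ge2$, make sure that the partition has at least two members. Give $t$ one immediate successor for each member.

**Limit steps.** Let $\lambda<\omega_1$ be a limit ordinal, and let $r$ be a ray of order type $\lambda$ in the tree built so far. The successor steps guarantee:

> **(G)** For every cover attached to a node of $r$, the sets $U_t$ with $t\in r$ eventually lie in one member of that cover.

Put
$$F_r=\bigcap_{t\in r}U_t,\qquad A_r=\bigcup_{t\in r}\operatorname{supp}d_t.$$
For $\gamma\in A_r$, (G) shows that the sets $\{x(\gamma):x\in U_t\}$, $t\in r$, have diameters tending to $0$. Let $p_r(\gamma)$ be the common point of their closures. For $\gamma\notin A_r$, put $p_r(\gamma)=0$. This defines $p_r\in\mathbb R^\Gamma$, and
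$$\text{every point of $F_r$ agrees with $p_r$ on $A_r$.} \tag{5.1}$$

By (G), we can recursively choose a cofinal sequence $t_0<t_1<\cdots$ in $r$ such that the sets $U_{t_n}$ are the moves of I in a play following $\sigma$. Their intersection is $F_r$. We claim that one of the following holds:

* **(I)** this play converges to $p_r$;
* **(II)** this play does not converge, $F_r$ is clopen, and $p_r\notin X$.

To see this, let $x_n$ be the point $d_t$ for the immediate successor $t$ of $t_n$ in $r$. Then $x_n\in U_{t_n}$ and $\operatorname{supp}x_n\subseteq A_r$, so $x_n\to p_r$ in $\mathbb R^\Gamma$. If some $U_{t_n}$ is a singleton, it equals $\{p_r\}$ and (I) holds.

Otherwise $x_n\in U_{t_n}\setminus F_r$ for every $n$. If the play converges to $y$, then $x_n\to y$, so $y=p_r$ and (I) holds. If the play does not converge, then $F_r$ is clopen by tameness. In this case $p_r\notin X$, since otherwise $p_r$ would be a point of $F_r$ that is a limit of points outside $F_r$. This proves the claim.

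We now define the tops of $r$.

In case (I), give $r$ one top for each nonempty set $B\cap F_r$ with $B\in\mathcal A_{p_r}$, where $\mathcal A_{p_r}$ comes from Lemma 4.1. These sets are closed, and they are open by Observation 2.4. They partition $F_r\setminus\{p_r\}$. By (5.1), the coordinate that Lemma 4.1(2) assigns to such a $B$ lies outside $A_r$, so $p_r$ vanishes there.

In case (II), every point of $F_r$ differs from $p_r$. By (5.1), it has a nonzero coordinate outside $A_r$. Partition $F_r$ so that on each member some coordinate outside $A_r$ is bounded away from $0$. Give $r$ one top for each member.

In both cases, each top $t$ of $r$ has a coordinate $\gamma_t$ and an integer $n_t\ge1$ such that
$$\gamma_t\notin A_r\qquad\text{and}\qquad |x(\gamma_t)|\ge1/n_t\ \text{ for all }x\in U_t. \tag{5.2}$$
This completes the construction.

**The tree is special.** Let $s<t$ be nodes of limit height. Since $d_s\in U_s$, (5.2) gives $\gamma_s\in\operatorname{supp}d_s$. Applying (5.2) to $t$ then gives $\gamma_s\ne\gamma_t$. Moreover, $d_t\in U_t\subseteq U_s$, so $|d_t(\gamma_s)|\ge1/n_s$. As $d_t\in c_0(\Gamma)$, the number
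$$k_t=\bigl|\{s<t: s\text{ has limit height and }n_s=n_t\}\bigr|$$
is finite. For the root $t$, put $n_t=k_t=0$.

Let $u$ be a node of height $\lambda+m$, where $\lambda$ is zero or a limit and $m<\omega$. Let $t\le u$ be the node of height $\lambda$, and colour $u$ by $(n_t,k_t,m)$. Distinct comparable nodes receive different colours. Hence $T$ is special. In particular, every ray of $T$ is countable and was treated at some limit step.

**The embedding.** For $x\in X$, put $h(x)=\{t:x\in U_t\}$. This is a path. It has no greatest element, because the successors of $t$ partition $U_t$. So $r=h(x)$ is a ray.

The point $x$ lies in $F_r$, but not in $U_t$ for any top $t$ of $r$. Therefore $r$ falls under case (I) and $x=p_r$. In particular, $h$ is injective. It is continuous because each $h^{-1}([t])=U_t$ is clopen.

Let $N$ be a neighbourhood of $x=p_r$. By (I), there is $t\in r$ with $U_t\setminus F_r\subseteq N$. By Lemma 4.1(1), the set $S$ of tops $s$ of $r$ with $U_s\not\subseteq N$ is finite. Then
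$$x\in h^{-1}\Bigl([t]\setminus\bigcup_{s\in S}[s]\Bigr)=U_t\setminus\bigcup_{s\in S}U_s\subseteq N.$$
Thus $h$ is an embedding.

Finally, if $\sigma$ is winning, every ray $r$ falls under case (I). The point $p_r$ lies in $F_r$ and in no set carried by a top of $r$. So $h(p_r)=r$, and $h$ is onto. ∎

## 6. The characterisation

*Proof of Theorem A.* For necessity, by (F1) let $X=\mathcal R(T)$, where $T$ is the disjoint union of antichains $T_n$.

The compact space $\mathcal P(T)$ embeds in $c_0(T)$: send a path $x$ to the function that equals $2^{-n}$ on $x\cap T_n$ and $0$ outside $x$. So $\mathcal P(T)$ is Eberlein. (This observation is due to Gruenhage; see [13].)

Order $T\times\omega$ lexicographically. The rays of this tree are exactly the sets $x\times\omega$ with $x\in\mathcal P(T)$, and $x\mapsto x\times\omega$ is a homeomorphism. So $\mathcal P(T)$ is monotonically normal by (F3).

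Taking closures in $\mathcal P(T)$, we see that every subspace of $X$ satisfies conditions 2 and 3. It satisfies condition 1 by (F2).

The paths whose greatest element lies in $T_n$ form a discrete subspace of $\mathcal P(T)$, and discrete subspaces are locally closed. The union of these subspaces is $\mathcal P(T)\setminus X$. So $X$ is partition complete by Lemma 2.3.

For sufficiency, suppose that $X$ satisfies conditions 1 and 2 and embeds in some $c_0(\Gamma)$, as it does under condition 3. By Lemma 2.1, $X$ is ultraparacompact. By Propositions 3.1 and 5.1, $X$ embeds in the ray space of a special tree. If $X$ is partition complete, it is homeomorphic to such a ray space. Now apply (F1). ∎

*Proof of Corollary B.* A compact space is partition complete and is its own only compactification. It is strongly zero-dimensional if and only if it is totally disconnected. This gives the first statement. The second follows because closed continuous maps preserve monotone normality [8], and continuous Hausdorff images of Eberlein compacta are Eberlein [4]. ∎

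Gruenhage [7] proved that a compact space $X$ is Eberlein if and only if the complement of the diagonal in $X^2$ is σ-metacompact. So Corollary B describes the compact end spaces entirely by disconnectedness, separation and covering properties.

Theorem A, (F1), (F2) and Propositions 3.1 and 5.1 also give the following.

**Theorem E.** *A space is an end space if and only if it is ultraparacompact, it embeds in some $c_0(\Gamma)$, and Player II has a winning strategy in the convergence game on it.* ∎

## 7. Subspaces

*Proof of Theorem C.* Theorem A gives the equivalence of statements 1 and 2. Since $X$ is partition complete, Lemma 2.3 shows that 3 implies 2.

Suppose that $Y$ is partition complete, witnessed by rank functions $\rho_k:Y\to\theta$ for some ordinal $\theta$. Regard $\pi_k$ as a map into the lexicographically ordered set $\Lambda_k=(\theta+1)^{k+1}$, which has a greatest element.

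For $x\in X$, let $\hat\pi_k(x)$ be the least $\xi\in\Lambda_k$ such that $\pi_k\le\xi$ on $N\cap Y$ for some open neighbourhood $N$ of $x$. Then $\hat\pi_k$ is a rank function on $X$ that extends $\pi_k$. With closures taken in $X$, put
$$C_k(x)=\{y\in Y:\pi_k(y)=\hat\pi_k(x)\},\qquad Y_k=\{x\in X:x\in\overline{C_k(x)}\}.$$

We claim that $Y=\bigcap_kY_k$. The inclusion $\subseteq$ is clear. Let $x\in\bigcap_kY_k$ and fix $k$. For all sufficiently small neighbourhoods $N$ of $x$, the values $\hat\pi_k(x)$ and $\hat\pi_{k+1}(x)$ are the maxima of $\pi_k$ and $\pi_{k+1}$ on $N\cap Y$. The second tuple therefore extends the first, and $C_{k+1}(x)\subseteq C_k(x)$.

It follows that the sets $N\cap C_k(x)$ generate a filter on $Y$. This filter contains a fibre of every $\rho_k$, so it has a cluster point in $Y$. Since it converges to $x$, we get $x\in Y$.

It remains to show that each $S=X\setminus Y_k$ is a countable union of locally closed sets. For every $\xi$, the set
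$$S\cap\{\hat\pi_k=\xi\}=\{\hat\pi_k=\xi\}\setminus\overline{\pi_k^{-1}(\xi)}$$
is locally closed. We show by induction on $\xi\in\Lambda_k$ that $S\cap\{\hat\pi_k\le\xi\}$ is a countable union of locally closed sets.

By (F2), the open set $\{\hat\pi_k<\xi\}$ is a disjoint union of open sets $G_j$, each contained in $\{\hat\pi_k\le\eta\}$ for some $\eta<\xi$. By the induction hypothesis, $S\cap G_j=\bigcup_nS_{j,n}$ with each $S_{j,n}$ locally closed. Since the $G_j$ are disjoint and open, $\bigcup_jS_{j,n}$ is locally closed for every $n$. Adding the set $S\cap\{\hat\pi_k=\xi\}$ completes the induction step.

Taking $\xi=\max\Lambda_k$ finishes the proof. ∎

Theorem C contains the earlier results on open, closed, $G_\delta$ and scattered subspaces. It also shows that the subspaces of $X$ that are end spaces are closed under finite unions and countable intersections.

## 8. Products

**Lemma 8.1.** *Every perfectly normal end space is metrizable.*

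*Proof.* Let $X=\mathcal R(T)$, where $T$ is the union of antichains $T_n$. We may assume that every node lies on a ray. For each node $t$ of limit height, let $x_t$ be its ray of strict predecessors, and choose $y_t\in[t]$.

A neighbourhood of a ray $x$ contains $y_t$ for all but finitely many tops $t$ of $x$. Since $\{x\}$ is a $G_\delta$ set, $x$ has only countably many tops. Rays are countable, so $X$ is first countable.

Write the open set $\bigcup_{t\in T_n}[t]$ as a union of closed sets $C_{n,k}$, $k<\omega$. Let $T_{n,k}$ be the set of limit nodes $t\in T_n$ with $y_t\in C_{n,k}$. The set $\{y_t:t\in T_{n,k}\}$ has no accumulation point, because the disjoint open sets $[t]$, $t\in T_n$, cover $C_{n,k}$.

We claim that $E_{n,k}=\{x_t:t\in T_{n,k}\}$ has no accumulation point either. Otherwise there are distinct $t_j\in T_{n,k}$ and a ray $z$ with $x_{t_j}\to z$ and $x_{t_j}\ne z$. Since $T_n$ is an antichain, we may assume that no $t_j$ lies in $z$.

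Suppose that a top $s$ of $z$ belongs to $y_{t_j}$ but not to $x_{t_j}$. Then $t_j\le s$, so $t_j\in z$ or $x_{t_j}=z$, and both are excluded. Hence every basic neighbourhood of $z$ that contains $x_{t_j}$ also contains $y_{t_j}$. Thus $y_{t_j}\to z$, a contradiction.

By paracompactness, the points of $E_{n,k}$ have pairwise disjoint open neighbourhoods. Choose countable local bases inside these neighbourhoods. At a ray without tops, the sets $[t]$ already contain a local base. Altogether, $X$ has a σ-disjoint base.

Finally, let $\mathcal B$ be a disjoint open family with union $G$. By perfect normality, $G=\bigcup_kG_k$ with $G_k$ open and $\overline{G_k}\subseteq G$. Each family $\{B\cap G_k:B\in\mathcal B\}$ is discrete. So $X$ has a σ-discrete base, and it is metrizable by Bing's theorem. ∎

Katětov [9] proved that if $Y\times Z$ is hereditarily normal, then $Y$ is perfectly normal or every countable subset of $Z$ is closed. By (F1), a non-discrete end space contains a nontrivial convergent sequence. With Lemma 8.1, this gives:

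> **(P)** If $Y$ and $Z$ are end spaces, $Z$ is non-discrete, and $Y\times Z$ is hereditarily normal, then $Y$ is metrizable.

*Proof of Theorem D.* In case 1, the product is completely ultrametrizable, so it is an end space by (F3). In case 2, it is a topological sum of copies of one end space. It is therefore the end space of a disjoint union of graphs.

Conversely, suppose that the product is an end space. It is then hereditarily normal. Every subproduct is homeomorphic to a closed subspace, so it is an end space by Theorem C. By (P), a subproduct is metrizable whenever the complementary subproduct is non-discrete.

Suppose that case 2 fails. Then $\prod_{j\ne i}X_j$ is non-discrete for every $i$, so every $X_i$ is metrizable. If $I$ were uncountable, removing a countably infinite set of factors would leave a metrizable product of uncountably many spaces with at least two points. This is impossible, so case 1 holds. ∎

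The authors of [6] ask whether $\mathcal R(T)\times\mathcal R(T')$ must be a ray space when all branches are countable and every ray has only countably many tops. The answer is no. The Alexandroff duplicate of the Cantor set is a non-metrizable end space, given by a tree of height $\omega\cdot2$ in which every ray has at most one top [13]. By (P), its product with the Cantor set is not hereditarily normal. By (F3), that product is not a ray space.

## 9. Sharpness

**The four conditions are independent.** Let $A(\omega_1)$ be the one-point compactification of a discrete space of size $\aleph_1$. Each space below fails exactly one condition of Theorem A.

| Space | Condition that fails |
|---|---|
| $[0,1]$ | strong zero-dimensionality |
| $(\omega+1)\times A(\omega_1)$ | monotonically normal compactification |
| the ordinal space $\omega_1+1$ | Eberlein compactification |
| $\mathbb Q$ | partition completeness |

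**Monotone normality of $X$ itself is not enough.** Let $p$ be the pair of the two non-isolated points in the Eberlein compactum $(\omega+1)\times A(\omega_1)$. Put
$$X=\{p\}\cup(\omega\times\omega_1).$$
This space has only one non-isolated point. It is therefore monotonically normal, hereditarily ultraparacompact and partition complete.

Suppose that $X$ embeds in an end space. Theorem A, Proposition 3.1 and Lemma 4.1 then give a partition $\mathcal A_p$. Each row $\{n\}\times\omega_1$ and each column $\omega\times\{\alpha\}$ is the complement of a neighbourhood of $p$, so it meets only finitely many members of $\mathcal A_p$. Considering the rows, we see that $\mathcal A_p$ is countable.

Each member is closed and misses $p$, so it is covered by finitely many rows and columns. Choose a column used in none of these countably many finite covers. Every member meets this column in a finite set, so the column meets infinitely many members. This is a contradiction.

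**The game needs a convergence condition.** The game of [2] is played with the basis generated by a nested, noetherian, σ-disjoint clopen subbase. There, Player II wins if $\bigcap_nU_n$ can be written uniquely as the disjoint union of a point and an open set. Theorem 2.1 of [2] states that a stationary winning strategy for II makes the space an end space. The following example shows that this implication fails as stated.

Let $M$ be the Cantor set with every point outside a countable dense set $Q$ made isolated. The cylinders and the isolated singletons form a subbase of the required kind. Every nonempty basic set is either an isolated singleton or open in the usual Cantor topology.

Player II answers a singleton by itself. She partitions any other basic set into cylinders of at most half its diameter. The intersection of every play is then a single point, so this stationary strategy wins.

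However, $Q$ is a closed copy of the rationals in $M$. So $M$ is not an end space, by Theorem C and (F3). In the convergence game this strategy loses whenever the cylinders shrink to an isolated point, because the sets $U_n\setminus F$ do not converge to that point.
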